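\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\newcommand{\Sfour}{\mathbf{S4}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Fin}{\mathsf{final}}
\newcommand{\Inn}{\mathsf{inner}}
\newcommand{\Fork}{\mathsf{fork}}

\title{Interpolation above S4 by Counting Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

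\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Santschi and Vooijs that $\Sfour$ and
$\mathbf{S4.2}$ retain Craig interpolation when the sizes of final and of
non-final clusters are each bounded by $1$, $2$ or $\omega$. All eighteen
logics are reduced to $\Sfour$. The proof rests on a dichotomy: for a given
formula, a cluster is either not needed for witnesses, or realizes no more
types than it is allowed to have points.
\end{abstract}

\section{Introduction}

Craig interpolation is rare among the normal extensions of $\Sfour$. Maksimova
narrowed the candidates down to a list of 37 logics, see
\cite{Maksimova,GM}. Work of several authors confirmed 31 of them, and the
other six stayed undecided for decades \cite[Problem~14.3]{CZ}, until Santschi
and Vooijs \cite{SV} showed that they have interpolation as well.

An \emph{interpolant} for $\varphi_0\to\varphi_1$ in a logic $L$ is a formula
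$\chi$, built from atoms common to $\varphi_0$ and $\varphi_1$, such that $L$
contains $\varphi_0\to\chi$ and $\chi\to\varphi_1$. If every implication in
$L$ has one, then $L$ has the \emph{Craig interpolation property} (CIP).

In Maksimova's notation, $\Gamma(\IPC,m,n)$ is the logic of the finite
preorders with at most $m$ points in each final cluster and at most $n$ points
in each other cluster, and $\Gamma(\KC,m,n)$ is the logic of the confluent ones
among them. The main theorem of \cite{SV} states that the logics
\[
  \Gamma(\Lambda,m,n),\qquad \Lambda\in\{\IPC,\KC\},\quad m,n\in\{1,2,\omega\},
\]
have the CIP. The six cases with $n=2$ are those that had been open. We give a
simpler proof of the whole theorem.

\paragraph{Method.}
To each formula $\varphi$ we attach an explicit theorem $\theta(\varphi)$ of
$\Gamma(\Lambda,m,n)$ in the atoms of $\varphi$, and we show that
\[
  \varphi_0\to\varphi_1\in\Gamma(\Lambda,m,n)
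  \quad\Longrightarrow\quad
  (\theta(\varphi_0)\land\varphi_0)\to(\theta(\varphi_1)\to\varphi_1)\in\Sfour .
\]
Any $\Sfour$-interpolant for the second implication is then an interpolant for
the first.

For this we have to shrink the clusters of a finite countermodel. The
$\varphi$-type of a point records which subformulas of $\varphi$ it satisfies.
If even one $\varphi$-type of a cluster occurs again strictly above it, then
$\varphi$ needs no witnesses from that cluster. If none does, then the
disjunction of its types defines the cluster among the points it sees, and a
single conjunct of $\theta(\varphi)$ bounds the number of these types. The case
of two-element clusters thus comes down to the fact that, given two partitions
of a set into two blocks each, some two points meet all four blocks.

\paragraph{Earlier work.}
The proof in \cite{SV} builds a Smory\'nski model for the logic at hand, in
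which instances of Fine's frame formulas hold for each side of the implication
separately. It then finds a small subset of each cluster that is adequate for
both sides, and deletes the arrows from the cluster to its other points. We
take from \cite{SV} both the separate treatment of the two sides and, with a
small change, the deletion of arrows. What differs is the central step, the
choice of the subset. In \cite{SV} it takes an inductive selection of points
and formulas, a p-morphism built from these, a lemma on substitutions in frame
formulas, and an exchange argument that applies the selection repeatedly.
Counting all the types of the cluster replaces these four steps. The reduction
to $\Sfour$ also removes the need for Smory\'nski models of the stronger
logics, and for the syntactic proof of their confluence.

The remaining ingredients are known. Transferring interpolation by adding
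theorems to the two sides of an implication is Kracht's method of splitting
reduction functions \cite{Kracht}; compare also Maksimova's conservative
formulas \cite{GM}. Taking maximal points as witnesses is familiar from
Fine \cite{Fine85}. Goldblatt \cite{Goldblatt} breaks up clusters to prove the
finite model property for logics of bounded cluster size, and his axioms are
close to ours. As noted in \cite{SV}, the cases with $\Lambda=\KC$ also follow
from those with $\Lambda=\IPC$ by a result of Shimura \cite{Shimura}. None of
these results is assumed below.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes terminology and recalls two classical facts
about $\Sfour$. Section~\ref{sec:types} defines $\theta(\varphi)$ and counts
types, Section~\ref{sec:clusters} adjusts the clusters of a model, and
Section~\ref{sec:main} concludes the proof.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notions.}
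For background on Kripke semantics we refer to \cite{CZ}. The primitive
connectives are $\top,\lnot,\land,\Box$, and $\Sub(\varphi)$ is the set of
subformulas of $\varphi$. A \emph{model} is always a triple
$\M=\langle X,\preceq,\V\rangle$ in which $\preceq$ is a preorder. We say that
$x$ \emph{sees} $y$ if $x\preceq y$, and that $y$ is \emph{strictly above} $x$
if in addition $y\not\preceq x$. A \emph{root} is a point that sees all points.
A \emph{cluster} is an equivalence class of points that see each other, and it
is \emph{final} if no point is strictly above it. A preorder is
\emph{confluent} if any two points with a common predecessor have a common
successor.

A point $y\in U\subseteq X$ is \emph{maximal} in $U$ if no point of $U$ is
strictly above $y$. When $X$ is finite, every point of $U$ sees a maximal point
of $U$. In particular, every point then sees a final cluster.

\paragraph{The logics.}
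From now on, fix $\Lambda\in\{\IPC,\KC\}$ and $m,n\in\{1,2,\omega\}$, and write
$\Gamma$ for $\Gamma(\Lambda,m,n)$. The \emph{bound} $b(C)$ of a cluster $C$ is
$m$ if $C$ is final, and $n$ otherwise. A \emph{$\Gamma$-frame} is a finite
preorder in which $|C|\le b(C)$ for every cluster $C$, and which is confluent
if $\Lambda=\KC$. Thus $\Gamma$ is the set of formulas valid on all
$\Gamma$-frames. Remark~\ref{rem:axioms} treats the equivalent definition of
$\Gamma$ by axioms.

\paragraph{The logic S4.}
The only result we need is the following textbook one, see \cite{Gabbay,CZ}.

\begin{proposition}\label{prop:S4}
$\Sfour$ has the CIP, and every formula outside $\Sfour$ is false at a root of
some finite model.
\end{proposition}

To keep the paper self-contained, we recall the usual argument by inseparable
pairs, cf.\ \cite{CZ,GM}. Nothing in it is used later.

\begin{proof}
It suffices to refute, in a finite model, any implication $\alpha_0\to\alpha_1$
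that has no interpolant in $\Sfour$. The CIP then follows by soundness. The
second claim follows by taking $\alpha_0=\top$ and passing to a generated
submodel.

Write $\vdash$ for local consequence in $\Sfour$. Let $F_i$ be the set of
formulas in the atoms of $\alpha_i$, and call the members of $F_0\cap F_1$
\emph{common}. A \emph{matched pair} consists of maximal consistent subsets
$x_0$ of $F_0$ and $x_1$ of $F_1$ that contain the same common formulas.
\begin{itemize}
\item[$(*)$] If $\Delta_i\subseteq F_i$ and no common $\chi$ satisfies both
$\Delta_0\vdash\chi$ and $\Delta_1\vdash\lnot\chi$, then
$(\Delta_0,\Delta_1)$ extends to a matched pair.
\end{itemize}
Indeed, $\Delta_0$ together with the common consequences of $\Delta_1$ is
consistent, so it extends to some $x_0$. Then $\Delta_1$ together with the
common formulas in $x_0$ is consistent, so it extends to some $x_1$.

Take as points the finitely many pairs
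$s=(s_0,s_1)=(x_0\cap\Sub(\alpha_0),\,x_1\cap\Sub(\alpha_1))$ that arise from
matched pairs. Let $s\preceq s'$ if, for both $i$, every formula
$\Box\beta\in s_i$ lies in $s'_i$. Make an atom true at $s$ if it lies in
$s_0\cup s_1$. We show by induction that $\beta\in\Sub(\alpha_i)$ is true at
$s$ iff $\beta\in s_i$. For atoms this holds since the pairs are matched, and
the Boolean steps are clear. If $\Box\beta\in s_i$ and $s\preceq s'$, then
$\Box\beta\in s'_i$ and so $\beta\in s'_i$.

Conversely, let $\Box\beta\in\Sub(\alpha_i)\setminus s_i$, where by symmetry
$i=0$. Choose $(x_0,x_1)$ giving rise to $s$, and let $B_j$ be the set of all
boxed formulas in $x_j$. In $\Sfour$, $B_j\vdash\delta$ implies
$B_j\vdash\Box\delta$. Suppose that $B_0\cup\{\lnot\beta\}\vdash\chi$ and
$B_1\vdash\lnot\chi$ with $\chi$ common. Then $\Box\lnot\chi$ lies in $x_1$,
hence in $B_0$. So $B_0\vdash\beta$, and $\Box\beta\in x_0$, which is false.
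Therefore $(*)$ applies to $(B_0\cup\{\lnot\beta\},B_1)$ and gives
$s'\succeq s$ with $\beta\notin s'_0$. This completes the induction.

Finally, $(*)$ applied to $(\{\alpha_0\},\{\lnot\alpha_1\})$ gives a point
refuting $\alpha_0\to\alpha_1$.
\end{proof}

\section{Counting Types}\label{sec:types}

A \emph{$\varphi$-type} is a formula
$\bigwedge_{\alpha\in S}\alpha\land
\bigwedge_{\alpha\in\Sub(\varphi)\setminus S}\lnot\alpha$
with $S\subseteq\Sub(\varphi)$. Each point of a model satisfies exactly one
$\varphi$-type, and a set of points \emph{realizes} the types of its members.
We use types to describe three configurations that $\Gamma$-frames exclude.

\begin{definition}[Obstruction]
Let $t$ range over the $\varphi$-types and $T$ over sets of $\varphi$-types,
and write $\delta_T:=\bigvee T$. The \emph{$\varphi$-obstructions} are the
finitely many formulas
\begin{align*}
  \Fin(T) &:= \Box\bigwedge_{t\in T}\Diamond t
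    &&\text{for } |T|>m,\\
  \Inn(T) &:= \delta_T\land\Box\Bigl(\delta_T\to
     \bigl(\Diamond\Box\lnot\delta_T\land\bigwedge_{t\in T}\Diamond t\bigr)\Bigr)
    &&\text{for } |T|>n,\\
  \Fork(t) &:= \Diamond\Box\Diamond t\land\Diamond\Box\lnot t
    &&\text{if } \Lambda=\KC.
\end{align*}
Let $\theta(\varphi)$ be the conjunction of the formulas $\Box\lnot\rho$ for
all $\varphi$-obstructions $\rho$, the empty conjunction being $\top$.
\end{definition}

Every atom of $\theta(\varphi)$ occurs in $\varphi$.

\begin{lemma}\label{lem:sound}
$\theta(\varphi)\in\Gamma$ for every formula $\varphi$.
\end{lemma}

\begin{proof}
Suppose that an obstruction holds at a point $x$ of a finite model. We show
that the underlying preorder is not a $\Gamma$-frame.

If $\Fin(T)$ holds at $x$, then any final cluster seen by $x$ realizes all of
$T$, so it has more than $m$ points.

If $\Inn(T)$ holds at $x$, let $y\succeq x$ be maximal among the points
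satisfying $\delta_T$. Then $y$ sees a point of each type in $T$, and by
maximality these points lie in the cluster of $y$. So this cluster has more
than $n$ points. It is not final, because $y$ sees a point satisfying
$\Box\lnot\delta_T$, and such a point cannot see $y$.

If $\Fork(t)$ holds at $x$, then $x$ sees a point satisfying $\Box\Diamond t$
and a point satisfying $\Box\lnot t$. These have no common successor.
\end{proof}

In an arbitrary finite model, $\theta(\varphi)$ does not bound the number of
points in a cluster. It does bound the number of types in those clusters that
we will need.

\begin{definition}[Critical cluster]
A cluster $C$ of a model is \emph{$\varphi$-critical} if no $\varphi$-type
realized in $C$ is realized strictly above $C$. The model is
\emph{$\varphi$-bounded} if every $\varphi$-critical cluster $C$ realizes at
most $b(C)$ different $\varphi$-types.
\end{definition}

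\begin{lemma}[Counting Lemma]\label{lem:count}
Let $\M$ be a finite model with a root satisfying $\theta(\varphi)$. Then $\M$
is $\varphi$-bounded. If $\Lambda=\KC$, then moreover all final clusters of
$\M$ realize the same $\varphi$-types.
\end{lemma}

\begin{proof}
By assumption, no $\varphi$-obstruction holds anywhere in $\M$. Let $C$ be
$\varphi$-critical, let $T$ be the set of $\varphi$-types it realizes, and let
$x\in C$. If $C$ is final, then $\Fin(T)$ holds at $x$, so $|T|\le m$. Suppose
that $C$ is not final. Since $C$ is critical, the successors of $x$ that
satisfy $\delta_T$ are exactly the points of $C$. Each of them sees every type
in $T$, and also sees a point strictly above $C$, where $\Box\lnot\delta_T$
holds. Hence $\Inn(T)$ holds at $x$, so $|T|\le n$.

For the second claim, if $t$ were realized in one final cluster and not in
another, then $\Fork(t)$ would hold at the root.
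\end{proof}

\section{Merging and Thinning Clusters}\label{sec:clusters}

Fix formulas $\varphi_0$ and $\varphi_1$. Call a model \emph{bounded} if it is
finite, $\varphi_0$-bounded and $\varphi_1$-bounded. Say that two models on the
same set \emph{agree} if each formula in $\Sub(\varphi_0)\cup\Sub(\varphi_1)$
holds at the same points in both. We change the relation of a bounded model in
two steps, the first of which is needed only for $\Lambda=\KC$.

\begin{lemma}\label{lem:merge}
Let $\M$ be a bounded model whose final clusters all realize the same
$\varphi_0$-types and the same $\varphi_1$-types. Then $\M$ agrees with a
confluent bounded model.
\end{lemma}

\begin{proof}
Let $E$ be the union of the final clusters, and add an arrow from every point
to every point of $E$. As $E$ is upward closed, the result is a confluent
preorder. Its only final cluster is $E$, and its non-final clusters are those
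of $\M$. Every point $x$ already saw a final cluster, so each new successor of
$x$ has the same $\varphi_i$-type in $\M$ as some old successor of $x$. By
induction on the subformulas of $\varphi_i$, the two models therefore agree.

The cluster $E$ realizes the same $\varphi_i$-types as any final cluster of
$\M$. Final clusters are vacuously critical, so there are at most $m$ of these
types. A non-final cluster that is $\varphi_i$-critical in the new model was so
in $\M$, since no arrow was removed. Hence the new model is bounded.
\end{proof}

The next lemma is the only place where it matters that the finite bounds are at
most $2$.

\begin{lemma}\label{lem:partitions}
Let $k\in\{1,2,\omega\}$. Given two partitions of a finite non-empty set, each
with at most $k$ blocks, some subset of size at most $k$ meets every block of
both.
\end{lemma}

\begin{proof}
If $k=\omega$, take the whole set. If one partition has a single block, take a
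point from each block of the other. Otherwise both have two blocks, and we need
two points that both partitions separate. Take $x,y$ separated by the first. If
they lie in one block of the second, take $z$ in its other block. Then the
second partition separates $z$ from both $x$ and $y$, and the first separates
$z$ from one of them.
\end{proof}

\begin{lemma}[Main Lemma]\label{lem:thin}
Let $\M=\langle X,\preceq,\V\rangle$ be a bounded model, which is confluent if
$\Lambda=\KC$. Then $\M$ agrees with a model on a $\Gamma$-frame.
\end{lemma}

\begin{proof}
Let $C$ be a cluster. For each $i\in\{0,1\}$, partition $C$ by
$\varphi_i$-types if $C$ is $\varphi_i$-critical, and into a single block
otherwise. By Lemma~\ref{lem:partitions}, some $C^*\subseteq C$ with
$1\le|C^*|\le b(C)$ meets every block of both partitions. Let $Y$ be the union
of the sets $C^*$, and define $\M':=\langle X,\sqsubseteq,\V\rangle$ by
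\[
  x\sqsubseteq y \quad\text{iff}\quad
  x=y \ \text{ or }\ (x\preceq y \text{ and } y\in Y).
\]

This relation is a preorder contained in $\preceq$, and a point that sees a
cluster $C$ in $\M$ sees all of $C^*$ in $\M'$. In particular, confluence is
preserved. The clusters of $\M'$ are the sets $C^*$ and the singletons $\{x\}$
with $x\notin Y$. These singletons are not final, and $C^*$ is final in $\M'$
iff $C$ is final in $\M$. So $\langle X,\sqsubseteq\rangle$ is a
$\Gamma$-frame.

We prove that the models agree by induction on the subformulas of $\varphi_i$.
Only the step for $\Box\alpha$ needs an argument, so assume that $\alpha$ holds
at the same points in both models. If $\Box\alpha$ holds at $x$ in $\M$, then
it does so in $\M'$, which has fewer arrows. Suppose that it fails at $x$ in
$\M$. Working in $\M$, let $y\succeq x$ be maximal among the points refuting
$\alpha$, and let $C$ be the cluster of $y$. Then $\Box\alpha$ is false
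throughout $C$ and true at every point strictly above $C$. Hence $C$ is
$\varphi_i$-critical, and so $C^*$ contains a point $y'$ of the same
$\varphi_i$-type as $y$. Now $x\sqsubseteq y'$ and $y'$ refutes $\alpha$, so
$\Box\alpha$ fails at $x$ in $\M'$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:partitions} is false for $k=3$. Partition
$\{(0,1),(0,2),(1,0),(2,0)\}$ by the first and by the second coordinate. Each
partition has three blocks, but each of the four points forms a block in one of
them.
\end{remark}

\section{Main Theorem}\label{sec:main}

\begin{theorem}[Santschi and Vooijs \cite{SV}]\label{thm:main}
For all $\Lambda\in\{\IPC,\KC\}$ and $m,n\in\{1,2,\omega\}$, the logic
$\Gamma=\Gamma(\Lambda,m,n)$ has the CIP.
\end{theorem}

\begin{proof}
Let $\varphi_0\to\varphi_1\in\Gamma$. We claim that
\begin{equation}\label{eq:reduction}
  (\theta(\varphi_0)\land\varphi_0)\to(\theta(\varphi_1)\to\varphi_1)\in\Sfour.
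\end{equation}
If not, Proposition~\ref{prop:S4} gives a finite model with a root $r$
satisfying $\theta(\varphi_0)$, $\theta(\varphi_1)$, $\varphi_0$ and
$\lnot\varphi_1$. This model is bounded by Lemma~\ref{lem:count}. If
$\Lambda=\KC$, then by Lemmata~\ref{lem:count} and~\ref{lem:merge} it agrees
with a confluent bounded model. In either case, by Lemma~\ref{lem:thin}, it
agrees with a model on a $\Gamma$-frame. There $r$ still refutes
$\varphi_0\to\varphi_1$, a contradiction.

By Proposition~\ref{prop:S4}, the implication in \eqref{eq:reduction} has an
interpolant $\chi$ in $\Sfour$. As $\theta(\varphi_i)$ uses only atoms of
$\varphi_i$, the atoms of $\chi$ are common to $\varphi_0$ and $\varphi_1$.
Since $\Gamma$ extends $\Sfour$ and contains $\theta(\varphi_0)$ and
$\theta(\varphi_1)$ by Lemma~\ref{lem:sound}, it contains $\varphi_0\to\chi$
and $\chi\to\varphi_1$.
\end{proof}

As explained in \cite{SV}, this theorem and the earlier results collected in
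\cite{GM} show that exactly 37 normal extensions of $\Sfour$ have the CIP, and
that exactly 49 have deductive interpolation.

\begin{remark}\label{rem:axioms}
One may instead define the logic by axioms, as the normal extension $\Gamma'$
of $\Sfour$ (or of $\mathbf{S4.2}$, if $\Lambda=\KC$) by two of Fine's frame
formulas \cite{Fine74}. The frame formula of a preorder on $\{0,\dots,l\}$ with
root $0$ is false at $x$ iff $p_0$ holds at $x$, every successor of $x$
satisfies exactly one $p_j$, and such a successor satisfies $\Diamond p_{j'}$
just when $j$ sees $j'$. The two axioms are the frame formula $\gamma_m$ of the
cluster $\{0,\dots,m\}$ and the frame formula $\bar\gamma_n$ of the cluster
$\{0,\dots,n\}$ with a point $n+1$ on top. An axiom with index $\omega$ is
omitted.

It is known that $\Gamma'=\Gamma$ \cite[Theorem~3.24]{GM}, but our proof does
not depend on this completeness theorem. Since $\Gamma'$ is sound for
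$\Gamma$-frames, the proof of Theorem~\ref{thm:main} applies to it unchanged
once we know that $\theta(\varphi)\in\Gamma'$. Now $\lnot\Fork(t)$ follows from
the instance $\Diamond\Box\Diamond t\to\Box\Diamond\Diamond t$ of the
confluence axiom. Suppose that $\Fin(T)$ or $\Inn(T)$ is an obstruction true at
a point $x$ of some model, and put $k=m$ or $k=n$ accordingly. As $|T|>k$,
there are distinct $t_0,\dots,t_k\in T$ such that $t_1,\dots,t_k$ are false at
$x$. Substitute $t_j$ for $p_j$ when $1\le j\le k$, and write
$\nu:=\lnot t_1\land\dots\land\lnot t_k$, so that $t_0$ implies $\nu$. In the
first case, substituting $\nu$ for $p_0$ makes $\gamma_m$ false at $x$. In the
second, substituting $\nu\land\Diamond\delta_T$ for $p_0$ and
$\Box\lnot\delta_T$ for $p_{n+1}$ makes $\bar\gamma_n$ false at $x$. So the
negation of each obstruction follows in $\Sfour$ from finitely many instances
of the axioms, and $\theta(\varphi)\in\Gamma'$ by necessitation.
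\end{remark}

\paragraph{Declaration on AI.}
The argument and the text of this paper were produced by an AI system.

\end{document}
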